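\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[english]{babel}
\usepackage[title]{appendix}
\usepackage[bookmarks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\g}{{\mathsf g}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Nematic suspensions with many particles:\\ continuum limit and Coulomb gas correction}
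\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the minimal Dirichlet energy of $\Sp$-valued maps outside $N$ separated particles of size $\rho$, for general shapes and anchoring conditions, with errors per particle that do not depend on $N$.
The continuum theory proposed by Brochard and de Gennes in 1970 is shown to be exact up to an error $\mathcal O(\rho)$ per particle, and this order is optimal.
The term of order $\rho$ is a Coulomb interaction between the torques of the particles, which we identify for every configuration.
For a large sample of a stationary suspension, the minimal energy per unit volume is
\begin{align*}
\min V-4\pi\rho\,\W+o(\rho)\,,
\end{align*}
where $V$ is the effective potential of the continuum theory and $\W$ is the renormalized energy of an infinite Coulomb gas.
This answers two questions of Bronsard, Lamy, Stantejsky and Venkatraman, who treated a fixed number of particles.
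We assume no uniqueness, nondegeneracy or smoothness of minimizers.
\end{abstract}

\section{Introduction}

A particle immersed in a nematic liquid crystal exerts a torque on it, and the resulting distortion decays like the inverse of the distance.
Brochard and de Gennes \cite{BdG70} drew two conclusions from this slow decay.
A few particles should interact like electric charges.
Many particles should act collectively, through a bulk potential, even when their volume fraction is tiny.
The first prediction was proved by Bronsard, Lamy, Stantejsky and Venkatraman \cite{BLSV}.
They left open the limit of infinitely many particles, for which they proposed two goals: an error estimate for the continuum approximation of \cite[\S~II.3]{BdG70}, and a connection with infinite Coulomb systems like the one known for Ginzburg-Landau vortices.
We obtain both, in the model of \cite{BLSV}, which we now recall.

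The liquid crystal fills the domain
\begin{align*}
\Omega_\rho=\R^3\setminus\bigcup_{j=1}^N(x_j+\rho\,\hat\omega_j)\,,
\qquad |x_i-x_j|\geq 2\quad\text{for }i\neq j\,,
\end{align*}
where $0<\rho\leq 1/2$ and the sets $\hat\omega_j\subset B_1$ are open and smooth.
Each particle carries a weakly lower semicontinuous anchoring energy $\widehat F_j\colon H^{1/2}(\partial\hat\omega_j;\Sp)\to[0,\infty]$; strong anchoring is allowed.
The energy of $n\colon\Omega_\rho\to\Sp$ is
\begin{align*}
E_\rho(n)=\frac1\rho\int_{\Omega_\rho}|\nabla n|^2\,dx+\sum_{j=1}^N\widehat F_j\big(n(x_j+\rho\,\cdot)_{\lfloor\partial\hat\omega_j}\big)\,,
\end{align*}
and it is minimized under the far-field condition
\begin{align}\label{eq:far}
\int\frac{|n-n_\infty|^2}{1+|x|^2}\,dx<\infty\,,
\end{align}
for a given $n_\infty\in\Sp$.
The energy of a single particle is
\begin{align*}
\widehat E_j(m)=\int_{\R^3\setminus\hat\omega_j}|\nabla m|^2\,dx+\widehat F_j(m_{\lfloor\partial\hat\omega_j})\,,
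\end{align*}
and $\mu_j(a)$ denotes its minimum when the far-field direction is $a\in\Sp$.
By \cite{ABLV23}, minimizers exist, and each of them behaves at infinity like $a+v/|x|$ for some $v\in a^\perp$, called its torque.
The pairs $(a,v)$ obtained in this way are the \emph{states} of the particle, and we denote their set by $\cS_j$.
The main result of \cite{BLSV} is that, for fixed $N$ and fixed centers,
\begin{align}\label{eq:BLSV}
\min E_\rho=\sum_j\mu_j(n_\infty)-4\pi\rho\sum_{i\neq j}\frac{\langle v_i,v_j\rangle}{|x_i-x_j|}+o(\rho)
\end{align}
for suitable states $(n_\infty,v_j)\in\cS_j$.

This formula cannot hold uniformly in $N$.
For identical particles filling a ball, the second term is of order $\rho N^{5/3}$.
It is as large as the first when $N\sim\rho^{-3/2}$, and for larger $N$ the right-hand side is negative.
This is the threshold of collective behavior: beyond it, the director seen by the particles is far from $n_\infty$ and may have defects of its own.

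Since $N$ is arbitrary, we need the particles to be uniformly regular.
We assume that there is $M>0$ such that, for all $j$:
\begin{itemize}
\item[(H1)] each $m\in H^1(B_2\setminus\hat\omega_j;\Sp)$ has an extension $w\in H^1(B_2;\R^3)$ with $\int_{B_2}|\nabla w|^2\leq M(1+\int_{B_2\setminus\hat\omega_j}|\nabla m|^2)$;
\item[(H2)] some $m\in H^1(B_2\setminus\hat\omega_j;\Sp)$ satisfies $\int_{B_2\setminus\hat\omega_j}|\nabla m|^2+\widehat F_j(m_{\lfloor\partial\hat\omega_j})\leq M$.
\end{itemize}
These conditions hold if the particles are arbitrarily rotated copies of finitely many particles of the kind considered in \cite{BLSV}.

\subsubsection*{The continuum approximation}

Let $\cU$ be the set of maps $u\in H^1_\loc(\R^3;\Sp)$ with $\nabla u\in L^2$ which satisfy \eqref{eq:far}.
The continuum model is obtained by coarse-graining the positions of the particles with a probability density $\chi$:
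\begin{align*}
\cE_\rho(u)=\int_{\R^3}\Big(\frac1\rho|\nabla u|^2+W(x,u)\Big)dx\,,
\qquad W(x,a)=\sum_j\chi(x-x_j)\,\mu_j(a)\,.
\end{align*}
For instance, if the configuration is periodic and $\chi$ is uniform on a period cell, then $W$ is independent of $x$ inside the sample.
For $\ell\geq1$ we set
\begin{align*}
\Gamma_\ell=\sup_{x\in\R^3}\ \sum_{|x_j-x|\leq2\ell}\frac1{1+|x-x_j|}\,,
\qquad\text{so that }1\leq\Gamma_\ell\leq C\ell^2\,.
\end{align*}

\begin{thm}\label{t:cont}
Let $\ell\geq1$, and let $\chi$ be a probability density supported in $B_\ell$ and bounded by $A\ell^{-3}$. Then
\begin{align*}
\Big|\min E_\rho-\min_{\cU}\cE_\rho\Big|\leq C A\,\Gamma_\ell\,\rho N\,,
\end{align*}
where $C$ depends only on $M$.
\end{thm}

Both energies are typically of order $N$.
The relative error is therefore of order $\rho$, the cube root of the volume fraction, however large the sample is.
This order is optimal, see Remark~\ref{r:sharp}.
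The theorem also applies to ferronematics, where the particles rotate freely in a magnetic field, see Remark~\ref{r:ferro}.
It implies that minimizers converge at the macroscopic scale.

\begin{cor}\label{c:macro}
Consider a sequence of suspensions with $\rho\to0$ and centers in $B_L$, where $L\to\infty$.
Assume that, weakly as measures and for all $a\in\Sp$,
\begin{align*}
\frac\rho L\sum_j\delta_{x_j/L}\rightharpoonup\theta(y)\,dy\,,\qquad
\frac\rho L\sum_j\mu_j(a)\,\delta_{x_j/L}\rightharpoonup W_0(y,a)\,dy\,,
\end{align*}
and that $\lim_{t\to0}\limsup\rho\,\Gamma_{tL}=0$. Then
\begin{align*}
\frac\rho L\min E_\rho\longrightarrow\min_{u\in\cU}\int_{\R^3}\big(|\nabla u|^2+W_0(y,u)\big)\,dy\,.
\end{align*}
If $n_\rho$ minimizes $E_\rho$ and is extended by $n_\infty$ inside the particles, then the maps $n_\rho(L\,\cdot)$ are precompact in $L^2_\loc$, and their limits minimize the right-hand side.
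\end{cor}

Here $W_0$ is chosen continuous in $a$.
The condition on $\Gamma_{tL}$ excludes dense clusters.
It is automatic if $\rho L^2$ is bounded, which includes the threshold $N\sim L^3\sim\rho^{-3/2}$.

\subsubsection*{The Coulomb correction}

Our second result is a version of \eqref{eq:BLSV} which is uniform in $N$.
Write $\g(x)=1/|x|$.
Let $\varphi$ be a radial function supported in $B_\ell$, with $\int\varphi=1$ and $|\varphi|\leq A\ell^{-3}$.
The short-range part of the Coulomb kernel is
\begin{align*}
K_\varphi(x)=\frac{\mathbf 1_{x\neq0}}{|x|}-(\varphi*\varphi*\g)(x)\,,
\end{align*}
which vanishes for $|x|\geq2\ell$.
For a pair $s_j=(a_j,v_j)$ and $z\in\R^3$ we set
\begin{align*}
T_j^\Lambda(s_j,z)=\mu_j(a_j)-8\pi\langle v_j,z\rangle+\Lambda|z-a_j|^2\,.
\end{align*}
For $u\in\cU$ and $s=(s_1,\ldots,s_N)\in\cS:=\prod_j\cS_j$ we define
\begin{align}
H^\Lambda_\varphi(u,s)
&=\frac1\rho\int_{\R^3}|\nabla u|^2\,dx+\sum_jT_j^\Lambda\big(s_j,\varphi*u(x_j)\big)\nonumber\\
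&\quad-4\pi\rho\sum_{i,j}K_\varphi(x_i-x_j)\langle v_i,v_j\rangle\,.\label{eq:H}
\end{align}

\begin{thm}\label{t:coulomb}
There exist absolute constants $\gamma,\kappa>0$, and $\Lambda_0\geq1$ depending only on $M$, such that for all $\Lambda\geq2\Lambda_0$ and $\ell\geq1$,
\begin{align*}
\Big|\min E_\rho-\inf_{\cU\times\cS}H^\Lambda_\varphi\Big|\leq C\ell^\kappa\rho^{1+\gamma}N\,,
\end{align*}
where $C$ depends only on $M$, $A$ and $\Lambda$.
\end{thm}

The functional \eqref{eq:H} can be read as follows.
\begin{itemize}
\item The long-range part of the interaction is carried by a mean field $u$, which is $\Sp$-valued and is not linearized.
\item Each particle responds to the local mean director $\varphi*u(x_j)$.
Indeed, $\nabla\mu_j(a_j)=-8\pi v_j$ wherever $\mu_j$ is differentiable, so $T_j^\Lambda$ is the first-order Taylor expansion of $\mu_j$, plus a penalty which keeps $a_j$ near that director.
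The auxiliary directions $a_j$ are needed because $\mu_j$ can have corners, at which the torque is not unique.
\item At short range the torques interact by Coulomb's law.
\end{itemize}
For fixed $N$, take $a_j=n_\infty$ and let $u$ be the projection onto $\Sp$ of $n_\infty+\rho\sum_jv_j\,\varphi*\g(\cdot-x_j)$.
Then \eqref{eq:H} gives back the two terms of \eqref{eq:BLSV}, up to $\mathcal O(\rho^2)$.

\subsubsection*{Infinite suspensions}

For a statistically homogeneous suspension, the term of order $\rho$ can be computed.
Consider finitely many species of particles, indexed by $\alpha$; a species fixes a shape, an orientation and an anchoring energy.
The centers form a stationary ergodic marked point process, with mutual distances at least $2$.
Let $X_\alpha$ be the counting measure of the species $\alpha$, and $\theta_\alpha>0$ its intensity.
The spectral measures $S_{\alpha\beta}$ are defined by
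\begin{align*}
\operatorname{Cov}\Big(\int f\,dX_\alpha,\int f'\,dX_\beta\Big)=\int\hat f\,\overline{\hat f'}\,dS_{\alpha\beta}\,,
\qquad\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx\,,
\end{align*}
and they are translation bounded \cite[Chapter~8]{DVJ}.
We assume that the process has finite Coulomb energy, that is,
\begin{align}\label{eq:finite}
\sum_\alpha\int_{|\xi|\leq1}\frac{dS_{\alpha\alpha}(\xi)}{|\xi|^2}<\infty\,.
\end{align}
This holds for periodic configurations with a uniform random shift, and for all processes with integrable truncated pair correlations.

Give the species $\alpha$ a charge $v_\alpha\in\R^3$, and put $S_v=\sum_{\alpha,\beta}\langle v_\alpha,v_\beta\rangle S_{\alpha\beta}$.
Let $\sigma_r$ be the uniform probability measure on $\partial B_r$.
The \emph{renormalized energy} is
\begin{align}\label{eq:W}
\W(v)=\lim_{r\to0}\W_r(v)\,,\qquad
\W_r(v)=4\pi\int\frac{\hat\sigma_r(\xi)^2}{|\xi|^2}\,dS_v-\frac1r\sum_\alpha\theta_\alpha|v_\alpha|^2\,.
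\end{align}
It is the Coulomb energy per unit volume of the charges in a uniform neutralizing background, with self-energies removed.
For one species it is, up to normalization, $|v|^2$ times the jellium energy of \cite{RS16}, evaluated on the stationary electric field of the process.

We also allow an applied field acting on the nematic, described by any $h\in C^2(\Sp)$; an example is the diamagnetic energy $h(n)=-\langle\mathsf H,n\rangle^2$.
We keep the particles centered in $B_L$ and set
\begin{align*}
E_{\rho,L}(n)=E_\rho(n)+\int_{\Omega_\rho\cap B_L}h(n)\,dx\,,\qquad
V=h+\sum_\alpha\theta_\alpha\mu_\alpha\,.
\end{align*}
Let $\cM\subset\Sp$ be the set of minimum points of $V$.

\begin{thm}\label{t:bulk}
Assume \eqref{eq:finite}.
At each $a\in\cM$, every species has a unique torque $v_\alpha(a)$, and $8\pi\sum_\alpha\theta_\alpha v_\alpha(a)=\nabla h(a)$.
As $\rho\to0$ and $\rho L\to\infty$,
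\begin{align*}
\Ex\,\bigg|\frac{\min E_{\rho,L}}{|B_L|}-\Big(\min V-4\pi\rho\max_{a\in\cM}\W(v(a))\Big)\bigg|=o(\rho)\,.
\end{align*}
\end{thm}

Without a field, the suspension behaves like a neutral plasma with vector charges.
With a field and one species it behaves like jellium, and the field supplies the background.
Because of the minus sign, the arrangements with the lowest Coulomb energy have the highest elastic energy.

\begin{rem}\label{r:sharp}
Let $h=0$, and take two species of unit balls, with strong anchoring to constant directions $e_+\neq\pm e_-$.
Then $\mu_\pm(a)=4\pi\operatorname{dist}_{\Sp}(a,e_\pm)^2$.
The set $\cM$ consists of the midpoint of $e_+$ and $e_-$, and the torques there are opposite, of length $t=\frac12\operatorname{dist}_{\Sp}(e_+,e_-)$.
Place the two species alternately on $2\mathbb Z^3$.
By Theorem~\ref{t:bulk}, the energy per particle is
\begin{align*}
4\pi t^2+2\pi\,\mathsf m\,t^2\rho+o(\rho)\,,
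\end{align*}
where $\mathsf m\approx1.7476$ is the Madelung constant of rock salt.
If $\chi$ is uniform on a period cell, the continuum model gives $4\pi t^2+o(\rho)$.
So the order $\rho N$ in Theorem~\ref{t:cont} cannot be improved.
\end{rem}

\subsubsection*{Ideas of proof}

The lower bound in \cite{BLSV} rests on the convergence of the minimizer, near each particle, to a single-particle minimizer.
No rate is available for that convergence, and we do not use it.
Instead we compare two \emph{minimal energies}: those of a ball with and without the particle, for the same arbitrary boundary values.
Their difference is a function of the mean of the boundary values, up to an error which is better than quadratic in their oscillation (Proposition~\ref{p:cell}).
The upper bound is a construction.
The lower bound uses the compensation between inner and outer energies found in \cite{BLSV}, but with a free far-field direction.
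Optimizing over that direction produces a supergradient of $\mu_j$, which serves as a torque.

Thus each particle can be replaced by a charged sphere, whatever happens elsewhere.
The three theorems are then proved for this reduced model.
\begin{itemize}
\item In Theorem~\ref{t:cont}, the obstacle is that $\mu_j$ is only Lipschitz, so that direct coarse-graining costs $\sqrt\rho$ per particle.
We reach $\rho$ by using the translation invariance of the Dirichlet energy.
\item In Theorem~\ref{t:coulomb}, a higher integrability estimate shows that few particles are near defects.
We then spread the charges over large balls.
The energy becomes almost affine in each charge, so supergradients can be exchanged for true torques one at a time.
\item In Theorem~\ref{t:bulk}, condition \eqref{eq:finite} shows that the director gains only $o(\rho)$ by adapting to density fluctuations of long wavelength.
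\end{itemize}

\subsubsection*{Related works}

The closest results are \eqref{eq:BLSV} and the single-particle analysis of \cite{ABLV23}, where the far-field expansion and the semiconcavity of $\mu_j$ were established.
Effective potentials for nematic composites were derived in \cite{BCG05,CDGP14,CZ20a,CZ20b}.
In those works the order parameter is unconstrained, and anchoring is a weak surface term.
Here the distortion around each particle is of order one, and it may contain singularities.

Potentials of capacitary type go back to Marchenko and Khruslov \cite{MK06} and to Cioranescu and Murat \cite{CM82}.
Ansini and Braides \cite{AB02} treated nonlinear vector problems by making maps constant on spheres around the holes.
We use a sharper form of that device.
Corollary~\ref{c:macro} is the analogue of those results, while the three theorems concern the next order.
For linear problems, a correction proportional to the cube root of the volume fraction appears in Hasimoto's study of periodic arrays in a Stokes flow \cite{Has59}.

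The renormalized energy was introduced by Sandier and Serfaty \cite{SS12}, and extended to higher dimensions by Rougerie and Serfaty \cite{RS16}.
G\'erard-Varet and Hillairet \cite{GVH20} adapted it to viscous suspensions.
Its spectral description is studied in \cite{SWY,HL} in the plane.
Smearing charges is an idea of Onsager \cite{Ons39}, and splitting the Coulomb kernel by range is an idea of Ewald \cite{Ew21}.

\subsubsection*{Further directions}

As in \cite{BLSV}, we treat the one-constant energy in the whole space, with prescribed centers.
Containers, unequal elastic constants and moving particles are not covered.
Our exponent $\gamma$ comes from Gehring's lemma, and we do not know its optimal value.
Theorems~\ref{t:cont} and~\ref{t:coulomb} allow all particles to be different, but Theorem~\ref{t:bulk} requires finitely many species.
It would be interesting to extend it to continuous distributions of orientations.

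\subsubsection*{Plan of the article}

The comparison for one particle is proved in \S~\ref{s:cell}, and the reduced model is derived in \S~\ref{s:red}.
Theorems~\ref{t:cont}, \ref{t:coulomb} and~\ref{t:bulk} are proved in \S~\ref{s:cont}, \S~\ref{s:coulomb} and \S~\ref{s:bulk}, which are independent of each other.
Two regularity estimates are postponed to Appendices~\ref{a:neck} and~\ref{a:gehring}.

\subsubsection*{Notations}

The constants in $\lesssim$ and $\mathcal O(\cdot)$, and those denoted by $C$, depend only on $M$ unless we say otherwise.
We write $D(w;U)$ for the integral of $|\nabla w|^2$ over the part of $U$ where $w$ is defined, and $D(w)$ for the integral over its whole domain.
For $r\geq2$ we set $\widehat E_j(m;B_r)=D(m;B_r)+\widehat F_j(m_{\lfloor\partial\hat\omega_j})$.
We put $\Pi(y)=y/|y|$.
The letter $\zeta$ denotes smooth radial cut-off functions with values in $[0,1]$ and the natural bounds on their derivatives.
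All the minimizers that we use exist by the direct method and Hardy's inequality.

\section{Prelude: one particle in a large ball}\label{s:cell}

In this section we estimate the cost of inserting one particle into a ball with prescribed boundary values. We drop the index $j$.

We use two classical results.
The first is the extension lemma of \cite[Lemma~A.1]{HKL88}: if $U$ is a ball or an annulus and $w\in H^1(U;\R^3)$ has an $\Sp$-valued trace, then some $\tilde w\in H^1(U;\Sp)$ has the same trace and satisfies $D(\tilde w)\lesssim D(w)$.
The second is the small energy estimate of \cite{SU82}, see \cite[\S~2.3]{Sim96}: if $w\colon B_t(y)\to\Sp$ is energy minimizing and $t^{-1}D(w)$ is smaller than an absolute constant, then $w$ is smooth in $B_{t/2}(y)$ and
\begin{align}\label{eq:SU}
\sup_{B_{t/2}(y)}|\nabla w|^2\lesssim t^{-3}D(w;B_t(y))\,.
\end{align}

The extension lemma gives a crude way to remove or insert the particle.
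Given $m\colon B_2\setminus\hat\omega\to\Sp$ we can find $w\colon B_2\to\Sp$, and given $w$ we can find $m$, with the same trace on $\partial B_2$ and, respectively,
\begin{align}\label{eq:crude}
D(w;B_2)\lesssim1+\widehat E(m;B_2)\,,\qquad
\widehat E(m;B_2)\lesssim1+D(w;B_2)\,.
\end{align}
For the first bound, apply the lemma to the extension in (H1).
For the second, use the map of (H2) in $B_{3/2}$, and apply the lemma to a linear interpolation between that map and $w$ in $B_2\setminus B_{3/2}$.

We also use that $|\nabla\Pi(w)|\leq|\nabla w|/|w|$. If $|u|=1$ and $|\psi|\leq1/4$, then
\begin{align}
|\nabla\Pi(u+\psi)|^2&\leq\big(1+4|\langle u,\psi\rangle|\big)|\nabla(u+\psi)|^2\,,\label{eq:proj}\\
|\Pi(u+\psi)-u-\psi|&\leq2|\langle u,\psi\rangle|+|\psi|^2\,.\label{eq:proj2}
\end{align}
The following lemma is proved in Appendix~\ref{a:neck}.

\begin{lem}\label{l:neck}
There exist $R_0\geq4$ and $\delta_0>0$ with the following property.
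Let $\lambda\geq2$, let $m$ minimize $\widehat E(\cdot\,;B_\lambda)$ for its own values on $\partial B_\lambda$, and assume $1+\widehat E(m;B_\lambda)\leq\delta^2\lambda$. Then
\begin{align}\label{eq:mono}
\widehat E(m;B_r)\lesssim1+\delta^2r\qquad\text{for }2\leq r\leq\lambda\,.
\end{align}
If $\delta\leq\delta_0$, there is $v\in\R^3$ with $|v|\lesssim1$ such that
\begin{align}
\Big|\nabla\Big(m-\frac v{|x|}\Big)\Big|&\lesssim\frac\delta\lambda+\frac{\ln|x|}{|x|^3}
&&\text{for }2R_0\leq|x|\leq\frac\lambda4\,,\label{eq:neck}\\
\Big(1-\frac{|x|}\lambda\Big)\Big|m(x)-m\Big(\frac{\lambda x}{4|x|}\Big)\Big|&\lesssim\delta
&&\text{for }\frac\lambda4\leq|x|<\lambda\,.\label{eq:layer}
\end{align}
\end{lem}

Let $\cS^*$ be the set of pairs $(a,v)$, with $a\in\Sp$ and $v\in a^\perp$, such that $-8\pi v$ is a supergradient of $\mu$ at $a$:
\begin{align*}
\mu(c)\leq\mu(a)-8\pi\langle v,c\rangle+o(|c-a|)\qquad\text{as }c\to a\text{ in }\Sp\,.
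\end{align*}
The next lemma is essentially contained in \cite{ABLV23}.
We give a proof because we need the competitor $m^c$, and constants which depend only on $M$.

\begin{lem}\label{l:single}
We have $0\leq\mu\lesssim1$. Let $m$ be a minimizer with state $(a,v)$.
\begin{itemize}
\item[(i)] We have $|v|\lesssim1$ and, for $|x|\geq2R_0$,
\begin{align*}
\Big|m-a-\frac v{|x|}\Big|+|x|\Big|\nabla\Big(m-\frac v{|x|}\Big)\Big|\lesssim\frac{\ln|x|}{|x|^2}\,.
\end{align*}
\item[(ii)] For each $c\in\Sp$ there are a rotation $Q$ with $Qa=c$ and $|Q-I|\lesssim|c-a|$, and a map $m^c$ equal to $Qm$ outside $B_2$, such that
\begin{align*}
\widehat E(m^c)\leq\mu(a)-8\pi\langle v,c\rangle+C|c-a|^2\,.
\end{align*}
\end{itemize}
Moreover $\mu$ is $C$-Lipschitz, $\cS\subset\cS^*$, and $\cS^*$ is a compact subset of $\Sp\times B_C$. There is $\Lambda_0\geq1$ such that
\begin{align}\label{eq:parab}
\mu(c)\leq T^{\Lambda_0}(s,c)\qquad\text{for all }s\in\cS^*,\ c\in\Sp\,.
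\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:single}]
The bound on $\mu$ follows from \eqref{eq:crude} with $w$ constant.
For (i), apply Lemma~\ref{l:neck} with $\delta^2=C/\lambda$, and let $\lambda\to\infty$ along a sequence for which the vectors in \eqref{eq:neck} converge.
This gives the gradient bound, and the other bound follows by integration from infinity.

For (ii), choose $\xi\perp a$ with $|\xi|=\operatorname{dist}_{\Sp}(a,c)$, such that the rotations $Q_t=\exp(t\,\xi\times\cdot)$ satisfy $Q_1a=c$.
Let $m^c=Q_{\zeta}m$, where $\zeta=0$ in $B_{3/2}$ and $\zeta=1$ outside $B_2$. Then
\begin{align*}
\widehat E(m^c)=\mu(a)+2\int\nabla\zeta\cdot J\,dx+\mathcal O(|\xi|^2)\,,\qquad J_k=\langle\xi\times m,\partial_km\rangle\,.
\end{align*}
The equation $-\Delta m=|\nabla m|^2m$ gives $\operatorname{div}J=0$ outside $\overline B_1$.
So the integral equals the flux of $J$ at infinity, which is $-4\pi\langle\xi\times a,v\rangle$ by (i).
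Since $c=a+\xi\times a+\mathcal O(|\xi|^2)$, this proves (ii).

It follows that $\mu$ is Lipschitz and that $\cS\subset\cS^*$.
Let $c(t)$ be a great circle with unit speed.
By (ii), the function $\mu(c(t))-Ct^2$ has a supporting line from above at each point, so it is concave.
A supergradient of a concave function gives a global supporting line, which proves \eqref{eq:parab}.
Finally, $\cS^*$ is bounded because $\mu$ is Lipschitz, and it is closed by \eqref{eq:parab}.
\end{proof}

We now state the main estimate, in which $\Lambda_0$ may have to be increased. Set
\begin{align*}
\e(t)=\min(t^{7/6},t)\,.
\end{align*}
This function is increasing and $\frac76$-Lipschitz on $[0,\infty)$.

\begin{prop}\label{p:cell}
Let $\lambda\geq2$.
Let $w$ minimize $D(\cdot\,;B_\lambda)$ and let $m$ minimize $\widehat E(\cdot\,;B_\lambda)$, among $\Sp$-valued maps with the same given trace on $\partial B_\lambda$.
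Let $z\in\R^3$ be the mean of this trace, and put
\begin{align*}
I=\widehat E(m;B_\lambda)-D(w)\,,\qquad\delta^2=\frac{1+D(w)}\lambda\,.
\end{align*}
Then every $s=(a,v)\in\cS$ satisfies
\begin{align}\label{eq:cellup}
I\leq T^{\Lambda_0}(s,z)+\frac{4\pi}\lambda|v|^2+C\e(\delta^2)\,,
\end{align}
and there exists $s=(a,v)\in\cS^*$ such that $|z-a|\lesssim\delta^2$ and
\begin{align}\label{eq:celllow}
I\geq T^0(s,z)+\frac{4\pi}\lambda|v|^2-C\e(\delta^2)\,.
\end{align}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
We first reduce to small $\delta$, and compute the effect of adding a monopole to a map. We then prove the two bounds.

\medskip
\noindent\textit{Step~0. Reduction to small $\delta$.}
\medskip

Lemma~\ref{l:neck} also applies to $w$, with an empty particle, and gives $D(w;B_2)\lesssim1+\delta^2$.
By \eqref{eq:crude} we deduce $I\lesssim1+\delta^2$.
Hence $1+\widehat E(m;B_\lambda)\lesssim\delta^2\lambda$, and Lemma~\ref{l:neck} applies to $m$ with $C\delta$ in place of $\delta$.
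Using \eqref{eq:mono} and \eqref{eq:crude} again, we get $|I|\lesssim1+\delta^2$.
This proves the proposition if $\delta$ is larger than any fixed constant.

From now on $\delta$ is small. We have $\lambda\geq\delta^{-2}$, and we set
\begin{align*}
\beta=\frac\delta\lambda\leq\delta^3\,,\qquad R=\delta^{-6/5}\,.
\end{align*}
Then $4R_0\leq R\leq\lambda/8$, $\beta R^2\leq1$, and
\begin{align}\label{eq:scales}
\beta^2R^3+\frac{\ln R}{R^2}+\frac{\delta^2R}\lambda\lesssim\delta^{7/3}\,.
\end{align}

\medskip
\noindent\textit{Step~1. Adding a monopole.}
\medskip

Put
\begin{align*}
\psi(x)=\frac1{\max(|x|,R)}-\frac1\lambda\,,\qquad\psi_0=\frac1R-\frac1\lambda\,.
\end{align*}
Let $u\colon B_\lambda\to\Sp$ have the given trace and be equal to a constant $b$ in $B_R$. Let $q\in\R^3$, and assume
\begin{align}\label{eq:monohyp}
|q|\lesssim1\,,\quad|\langle q,b\rangle|\lesssim\delta\,,\quad
\Big(1-\frac{|x|}\lambda\Big)|u-b|\lesssim\delta\,,\quad
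\int_{B_\lambda}\frac{|\nabla u|^2}{|x|}\,dx\lesssim\delta^2\,.
\end{align}
Polar coordinates give $\int\nabla\psi\cdot\nabla u=4\pi(b-z)$ and $D(\psi)=4\pi\psi_0$.
By \eqref{eq:monohyp} we have $|\langle u,q\psi\rangle|\lesssim\delta/|x|$ outside $B_R$.
So the error term in \eqref{eq:proj} has integral at most $C\delta(\delta^2+R^{-2})$, and
\begin{align}\label{eq:monopole}
D(\Pi(u+q\psi))\leq D(u)+8\pi\langle q,b-z\rangle+4\pi\psi_0|q|^2+C\delta^3\,.
\end{align}

\medskip
\noindent\textit{Step~2. Inserting the particle.}
\medskip

By \eqref{eq:SU} we have $|\nabla w|\lesssim\beta$ in $B_{\lambda/2}$. Let $c=w(0)$, and let $\bar w(r)$ be the mean of $w$ on $\partial B_r$.
Testing the harmonic map equation with radial functions gives
\begin{align*}
4\pi r^2|\bar w'(r)|\leq D(w;B_r)\lesssim\beta^2r^3\qquad\text{for }r<\lambda\,.
\end{align*}
Hence $|z-c|\lesssim\delta^2$.
Let $u=\Pi(c+\zeta(w-c))$, where $\zeta=0$ in $B_R$ and $\zeta=1$ outside $B_{2R}$. Then $D(u)\leq D(w)+C\beta^2R^3$.

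Given $(a,v)\in\cS$, take $Q$ and $m^c$ from Lemma~\ref{l:single}, and let $q=Qv/(R\psi_0)$.
Conditions \eqref{eq:monohyp} hold with $b=c$, by the gradient bound and by \eqref{eq:layer} for $w$.
The map $\Pi(u+q\psi)$ is equal to $\Pi(c+Qv/R)$ on $\partial B_R$.
We have
\begin{align*}
\psi_0|q|^2=|v|^2\Big(\frac1R+\frac1\lambda\Big)+\mathcal O\Big(\frac R{\lambda^2}\Big)\,,\qquad
|q-v|\lesssim|c-a|+\frac R\lambda\,.
\end{align*}
So \eqref{eq:monopole} and \eqref{eq:scales} yield
\begin{align}
D(\Pi(u+q\psi))&\leq D(w)+8\pi\langle v,c-z\rangle+4\pi|v|^2\Big(\frac1R+\frac1\lambda\Big)\nonumber\\
&\quad+C|c-a|^2+C\delta^{7/3}\,.\label{eq:insout}
\end{align}

In $B_R$ we use a modification of $m^c$.
Let $y(x)=c+Qv/|x|$ and $\tilde m=\Pi(m^c+\zeta(y-m^c))$, where now $\zeta=0$ in $B_{R/2}$ and $\zeta=1$ on $\partial B_R$.
Lemma~\ref{l:single}(i) gives
\begin{align*}
D(\tilde m;B_R\setminus B_{R/2})&\leq D(y;B_R\setminus B_{R/2})+CR^{-2}\ln R\,,\\
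D(m^c;\R^3\setminus B_{R/2})&\geq D(y;\R^3\setminus B_{R/2})-CR^{-2}\ln R\,.
\end{align*}
Since $D(y;\R^3\setminus B_R)=4\pi|v|^2/R$, Lemma~\ref{l:single}(ii) implies
\begin{align}\label{eq:insin}
\widehat E(\tilde m;B_R)\leq\mu(a)-8\pi\langle v,c\rangle-\frac{4\pi}R|v|^2+C|c-a|^2+C\delta^{7/3}\,.
\end{align}
The maps $\tilde m$ and $\Pi(u+q\psi)$ agree on $\partial B_R$, so together they form a competitor for $m$.
Adding \eqref{eq:insout} and \eqref{eq:insin}, and using $|c-a|\leq|z-a|+C\delta^2$, we obtain \eqref{eq:cellup}.

\medskip
\noindent\textit{Step~3. Making $m$ constant on $\partial B_R$.}
\medskip

Let $\bar m(r)$ be the mean of $m$ on $\partial B_r$, viewed also as a radial map.
On the annulus $\cA=B_{2R}\setminus B_{R/2}$, estimate \eqref{eq:neck} gives
\begin{align*}
|m-\bar m|+R|\nabla(m-\bar m)|\lesssim\eta:=\beta R+R^{-2}\ln R\,.
\end{align*}
Let $m'=\Pi(m-\zeta(m-\bar m))$, where $\zeta$ is supported in $\cA$ and equal to $1$ on $\partial B_R$.
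Radial maps are orthogonal, for the Dirichlet form, to maps with zero spherical means. Therefore
\begin{align*}
D(m-\zeta(m-\bar m);\cA)&=D(\bar m;\cA)+D((1-\zeta)(m-\bar m);\cA)\\
&\leq D(m;\cA)+C\eta^2R\,.
\end{align*}
Moreover $\langle m,m-\bar m\rangle(x)=\frac12\fint_{\partial B_{|x|}}|m(x)-m|^2\lesssim\eta^2$, and $D(m;\cA)\lesssim1$.
By \eqref{eq:proj} and \eqref{eq:scales},
\begin{align}\label{eq:freeze}
\widehat E(m';B_\lambda)\leq\widehat E(m;B_\lambda)+C\delta^{7/3}\,.
\end{align}
On $\partial B_R$, the map $m'$ is equal to the constant $b=\Pi(\bar m(R))$.

For $R<r<\lambda$, the harmonic map equation and \eqref{eq:neck} give
\begin{align*}
4\pi r^2|\bar m'(r)|\leq4\pi R^2|\bar m'(R)|+D(m;B_r\setminus B_R)\lesssim1+\beta^2r^3\,.
\end{align*}
Integrating, we get $|z-b|\lesssim R^{-1}+\delta^2+\eta$.
The trace and Poincar\'e inequalities give $1-|z|^2=\fint_{\partial B_\lambda}|w-z|^2\lesssim\delta^2$.
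With $\hat z=\Pi(z)$, we thus have
\begin{align}\label{eq:zhat}
|z-\hat z|\lesssim\delta^2\,,\qquad|b-\hat z|\lesssim\frac1R\,.
\end{align}

\medskip
\noindent\textit{Step~4. Removing the particle.}
\medskip

Let $u=m'$ outside $B_R$ and $u=b$ inside, and let $q=(\hat z-b)/\psi_0$. Then $|q|\lesssim1$ and
\begin{align*}
\langle q,\hat z\rangle=-\langle q,b\rangle=\frac{|b-\hat z|^2}{2\psi_0}\lesssim\frac1R\,.
\end{align*}
The other conditions in \eqref{eq:monohyp} follow from \eqref{eq:neck} and \eqref{eq:layer}.
Since $\hat z-z$ is parallel to $\hat z$, we have $|\langle q,\hat z-z\rangle|\lesssim\delta^2/R$.
The minimality of $w$ and \eqref{eq:monopole} give
\begin{align}\label{eq:remout}
D(w)\leq D(m';B_\lambda\setminus B_R)-\frac{4\pi}{\psi_0}|b-\hat z|^2+C\delta^3\,.
\end{align}

Now let $a$ be a maximum point of $\mu(\cdot)-4\pi\lambda|\cdot-\hat z|^2$ on $\Sp$.
Since $\mu$ is Lipschitz, $|a-\hat z|\lesssim1/\lambda$, and so $|z-a|\lesssim\delta^2$.
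Let $c\colon[0,1]\to\Sp$ be the shortest geodesic from $a$ to $b$.
The map equal to $m'$ in $B_R$ and to $c(R/|x|)$ outside is a competitor for $\mu(a)$.
As $|a-b|\lesssim1/R$, we obtain
\begin{align}\label{eq:remin}
\mu(a)\leq\widehat E(m';B_R)+4\pi R|a-b|^2+CR^{-3}\,.
\end{align}
Since $1/R=\psi_0+1/\lambda$, the Cauchy-Schwarz inequality gives
\begin{align*}
R|a-b|^2\leq\frac{|b-\hat z|^2}{\psi_0}+\lambda|a-\hat z|^2\,.
\end{align*}
So the unknown value $b$ disappears when we add \eqref{eq:remout} and \eqref{eq:remin}. With \eqref{eq:freeze}, we find
\begin{align}\label{eq:supconv}
I\geq\mu(a)-4\pi\lambda|a-\hat z|^2-C\delta^{7/3}\,.
\end{align}

Set $v=\lambda(\hat z-\langle\hat z,a\rangle a)$.
By the choice of $a$ we have $\mu(a')\leq\mu(a)-8\pi\lambda\langle\hat z,a'-a\rangle$ for all $a'\in\Sp$, and hence $(a,v)\in\cS^*$.
Finally,
\begin{align*}
\langle v,z\rangle=|z|\frac{|v|^2}\lambda=\frac{|v|^2}\lambda+\mathcal O(\delta^4)\,,\qquad
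\lambda|a-\hat z|^2=\frac{|v|^2}\lambda+\mathcal O(\lambda^{-3})\,.
\end{align*}
With these identities, \eqref{eq:supconv} becomes \eqref{eq:celllow}.
\end{proof}

\section{Reduction to smeared charges}\label{s:red}

In this section we apply Proposition~\ref{p:cell} around every particle.
We now write $\cS=\prod_j\cS_j$ and $\cS^*=\prod_j\cS_j^*$.
For $2\rho\leq r\leq1$, $u\in\cU$ and $s\in\cS^*$, define
\begin{align*}
G_r^\Lambda(u,s)&=\frac1\rho D(u)+\sum_j\Big(T_j^\Lambda\big(s_j,\sigma_r*u(x_j)\big)+\frac{4\pi\rho}r|v_j|^2\Big)\,,\\
\cR_r(u)&=\sum_j\e\Big(\frac{\rho+D(u;B_r(x_j))}r\Big)\,.
\end{align*}
When $r=1$ we simply write $G^\Lambda$, $\cR$ and $\sigma$. Note that $\cR(u)\leq\rho N+D(u)$.

\begin{lem}\label{l:exchange}
Let $2\rho\leq r\leq1$.
\begin{itemize}
\item[(i)] Given $u\in\cU$, let $n$ be equal to $u$ outside the balls $B_r(x_j)$ and minimize $E_\rho$ inside them.
Then $D(n;B_r(x_j))\lesssim\rho+D(u;B_r(x_j))$, and
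\begin{align*}
E_\rho(n)\leq G_r^{\Lambda_0}(u,s)+C\cR_r(u)\qquad\text{for all }s\in\cS\,.
\end{align*}
\item[(ii)] Given an admissible $n$ with finite energy, let $u\in\cU$ be equal to $n$ outside these balls and minimize $D$ inside them.
Then $D(u)\lesssim\rho(N+E_\rho(n))$, and there is $s\in\cS^*$ such that
\begin{align*}
G_r^\Lambda(u,s)\leq E_\rho(n)+C(1+\Lambda)\cR_r(u)\qquad\text{for all }\Lambda\geq0\,.
\end{align*}
\end{itemize}
In particular $\min E_\rho\lesssim N$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:exchange}]
The balls are disjoint. Rescale each of them by $\rho$, apply Proposition~\ref{p:cell} with $\lambda=r/\rho$, and sum.
In (ii) we use that $|z-a|^2\lesssim\min(\delta^4,1)\leq\e(\delta^2)$.
The bounds on $D$ follow from \eqref{eq:crude}.
For the last claim, take $u=n_\infty$ and $r=1$ in (i).
\end{proof}

For Theorem~\ref{t:coulomb} we need to know that $\cR(u)$ is much smaller than $\rho N$.
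We call \emph{kernel of range $\ell$} either the measure $\sigma$, or a radial function with integral $1$, supported in $B_t$ and bounded by $At^{-3}$ for some $t\in[1,\ell]$.
In the rest of this section, in \S~\ref{s:coulomb} and in Appendix~\ref{a:gehring}, constants may also depend on $A$ and $\Lambda$.
Every such kernel $\varphi$ satisfies
\begin{align}\label{eq:kernel}
|\varphi|(\R^3)+\|\varphi*\g\|_{W^{1,\infty}}\lesssim1\,,\qquad
|\varphi|*|f|(x)\lesssim\|f\|_{H^1(B_\ell(x))}\,.
\end{align}
Formula \eqref{eq:H} makes sense for all these kernels and all $s\in\cS^*$.
By Newton's theorem, $K_\sigma(0)=-1$ and $K_\sigma(x)=0$ for $|x|\geq2$. Hence $H_\sigma^\Lambda=G^\Lambda$.

The next lemma is proved in Appendix~\ref{a:gehring}.

\begin{lem}\label{l:gehring}
There is an absolute constant $p\in(2,7/3]$ with the following property.
Let $\varphi$ be a kernel of range $\ell$, let $s\in\cS^*$, and let $0\leq C_*\leq1/(5\rho)$.
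Then $H_\varphi^\Lambda(\cdot,s)-C_*\cR$ has minimizers in $\cU$, and they satisfy
\begin{align}\label{eq:Lp}
D(u)\lesssim\rho N\,,\qquad\int_{\R^3}|\nabla u|^p\,dx\lesssim\ell^{10}\rho^{p/2}N\,.
\end{align}
If $C_*=0$, then for all Lipschitz maps $f$ with compact support,
\begin{align}\label{eq:EL}
\Big|\int\langle\nabla u,\nabla f\rangle\,dx\Big|\leq\int|\nabla u|^2|f|\,dx+C\rho\sum_j|\varphi|*|f|(x_j)\,.
\end{align}
\end{lem}

\begin{prop}\label{p:red}
For $\Lambda\geq\Lambda_0$,
\begin{align*}
\inf_{\cU\times\cS^*}G^\Lambda-C\rho^{p/2}N\leq\min E_\rho\leq\inf_{\cU\times\cS}G^\Lambda+C\rho^{p/2}N\,.
\end{align*}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:red}]
All three energies are $\mathcal O(N)$, so we may assume that $\rho$ is small.
We have $\e(t)\leq t^{p/2}$.
By H\"older's inequality, any map satisfying \eqref{eq:Lp} with $\ell=1$ therefore has $\cR(u)\lesssim\rho^{p/2}N$.

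For the upper bound, fix $s\in\cS$ and apply Lemma~\ref{l:exchange}(i) to a minimizer of $G^\Lambda(\cdot,s)$.
For the lower bound, Lemma~\ref{l:exchange}(ii) gives $s\in\cS^*$ and a constant $C_*$ with
\begin{align*}
\min E_\rho\geq\min_{\cU}\big(G^\Lambda(\cdot,s)-C_*\cR\big)\,.
\end{align*}
It remains to apply \eqref{eq:Lp} to a minimizer of the right-hand side.
\end{proof}

\section{The continuum approximation}\label{s:cont}

In this section we prove Theorem~\ref{t:cont} and Corollary~\ref{c:macro}.
For $u\in\cU$ we write $\bar u=\sigma*u$, which is a continuous map.
We have $\bar u-u=\frac1{4\pi}(\g-1)_+*\Delta u$. So if $\Delta u$ is a finite measure, then
\begin{align}\label{eq:mean}
\|\bar u-u\|_{L^1(\R^3)}\lesssim|\Delta u|(\R^3)\,.
\end{align}
We also use that $\sum_j\chi(\cdot-x_j)\lesssim A$ and $A\gtrsim1$.

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Both bounds rely on the invariance of $\cU$ and $D$ under translations.

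\medskip
\noindent\textit{Step~1. Upper bound.}
\medskip

Let $u$ minimize $\cE_\rho$. Comparison with $n_\infty$ gives $D(u)\lesssim\rho N$.
The functions $\mu_j$ are uniformly Lipschitz, so the variations $\Pi(u+tf)$, with $t\to0^\pm$, show that
\begin{align*}
|\Delta u|\leq|\nabla u|^2+C\rho\sum_j\chi(\cdot-x_j)\,.
\end{align*}
Hence $\|\bar u-u\|_{L^1}\lesssim\rho N$ by \eqref{eq:mean}.
For almost every $y$, apply Lemma~\ref{l:exchange}(i) to the map $u(\cdot+y)$, with any states such that $a_j=u(x_j+y)$. This gives
\begin{align*}
\min E_\rho\leq\frac1\rho D(u)+\sum_j\mu_j(u(x_j+y))+C\sum_j|\bar u-u|(x_j+y)+C\rho N\,.
\end{align*}
Integrating against $\chi(y)\,dy$, we obtain $\min E_\rho\leq\cE_\rho(u)+CA\rho N$.

\medskip
\noindent\textit{Step~2. Lower bound.}
\medskip

Lemma~\ref{l:exchange}(ii), applied to a minimizer $n_\rho$ of $E_\rho$, provides $u_*\in\cU$ and $s\in\cS^*$ with
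\begin{align}\label{eq:ustar}
D(u_*)\lesssim\rho N\,,\qquad G^{\Lambda_0}(u_*,s)\leq\min E_\rho+C\rho N\,.
\end{align}
Let $u$ minimize $G^{\Lambda_0}(\cdot,s)$.
By Lemma~\ref{l:gehring}, the measure $\nu=|\Delta u|+|\nabla u|^2dx$ has mass at most $C\rho N$.
Consider
\begin{align*}
P(y)=\sum_jT_j^{\Lambda_0}\big(s_j,\bar u(x_j+y)\big)\,.
\end{align*}
Comparing $u$ with its translates shows that $P(y)\geq P(0)$ for all $y$.
On the other hand, the $T_j^{\Lambda_0}$ are quadratic polynomials in $z$ with bounded coefficients, so
\begin{align*}
\Delta P\leq C\sum_j(\sigma*\nu)(x_j+\cdot)\,.
\end{align*}
We have $\fint_{B_\ell}P-P(0)=\int k\,\Delta P$ for a radial function $k$ with $0\leq k\leq\g\,\mathbf 1_{B_\ell}$.
Since $k*\sigma\lesssim\mathbf 1_{B_{\ell+1}}/(1+|x|)$, it follows that
\begin{align*}
\fint_{B_\ell}\big(P-P(0)\big)\,dy\lesssim\int\sum_j(k*\sigma)(x-x_j)\,d\nu(x)\lesssim\Gamma_\ell\,\rho N\,.
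\end{align*}
To justify this last estimate, prove it for mollifications of $u$ and pass to the limit using the continuity of $\bar u$.

The integrand $P-P(0)$ is nonnegative, so we may replace the uniform density by $\chi$:
\begin{align*}
\int\chi P\,dy\leq P(0)+CA\,\Gamma_\ell\,\rho N\,.
\end{align*}
By \eqref{eq:parab} we have $\mu_j(u)\leq T_j^{\Lambda_0}(s_j,\bar u)+C|\bar u-u|$. With \eqref{eq:mean}, we conclude that
\begin{align*}
\cE_\rho(u)\leq\frac1\rho D(u)+\int\chi P\,dy+CA\rho N\leq G^{\Lambda_0}(u,s)+CA\,\Gamma_\ell\,\rho N\,.
\end{align*}
Together with \eqref{eq:ustar}, this is the lower bound.
\end{proof}

\begin{rem}\label{r:ferro}
Suppose that each particle, with its anchoring, can be rotated by any $Q\in SO(3)$, at a cost $Z_j(Q)\in[0,M]$ which is continuous in $Q$.
An example is the Zeeman energy of a magnetic particle.
Then Theorem~\ref{t:cont} holds for the energy minimized also over these rotations, with $\mu_j$ replaced by
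\begin{align*}
\tilde\mu_j(a)=\min_Q\big(\mu_j(Q^{-1}a)+Z_j(Q)\big)\,.
\end{align*}
The lower bound follows from Theorem~\ref{t:cont} for fixed rotations.
For the upper bound, the $\tilde\mu_j$ are uniformly bounded and Lipschitz, so Step~1 applies if we choose the optimal rotation for each $a_j=u(x_j+y)$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:macro}]
The assumptions imply that $\rho N/L$ is bounded, and that $W_0(y,\cdot)$ is $C\theta(y)$-Lipschitz.
Fix a smooth probability density $\chi_1$ supported in $B_1$, and let $\chi_t=t^{-3}\chi_1(\cdot/t)$.
We take $\ell=tL$ and $\chi=\chi_\ell$. In terms of $\tilde u=u(L\,\cdot)$,
\begin{align*}
\frac\rho L\cE_\rho(u)=D(\tilde u)+\int W^t(y,\tilde u)\,dy\,,\qquad
W^t(y,a)=\frac\rho L\sum_j\chi_t\Big(y-\frac{x_j}L\Big)\mu_j(a)\,.
\end{align*}
For each $a$ we have $W^t(\cdot,a)\to W_0(\cdot,a)$ in $L^1$, as $\rho\to0$ and then $t\to0$.
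The Lipschitz constants in $a$ are bounded in $L^1$.
Using a finite net in $\Sp$, we deduce that $\sup_a|W^t-W_0|\to0$ in $L^1$.
The convergence of the minimal energies now follows from Theorem~\ref{t:cont}.

Next we show that the map $u_*$ in \eqref{eq:ustar} almost minimizes $\cE_\rho$. By \eqref{eq:parab},
\begin{align*}
\cE_\rho(u_*)\leq G^{\Lambda_0}(u_*,s)+C\sum_j\int\chi(x-x_j)\,|u_*(x)-\bar u_*(x_j)|\,dx\,.
\end{align*}
In $B_\ell(x_j)$, the difference between $u_*$ and its mean is bounded by a constant times $\g^2*(\mathbf 1_{B_\ell(x_j)}|\nabla u_*|)$.
So the last sum is at most $C\int|\nabla u_*|\sum_jf_j$, where
\begin{align*}
f_j=\mathbf 1_{B_\ell(x_j)}\,\big((\sigma+\chi)*\g^2\big)(\cdot-x_j)\,.
\end{align*}
Since $\g^2*\g^2$ is a multiple of $\g$, we have $\int f_if_j\lesssim\mathbf 1_{|x_i-x_j|\leq2\ell}/(1+|x_i-x_j|)$.
Thus $\|\sum_jf_j\|_{L^2}^2\lesssim\Gamma_\ell N$, and
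\begin{align*}
\cE_\rho(u_*)\leq\min E_\rho+C(\rho\,\Gamma_\ell)^{1/2}N\,.
\end{align*}
The maps $u_*(L\,\cdot)$ have bounded Dirichlet energy.
By Hardy's inequality and lower semicontinuity, they are precompact in $L^2_\loc$, and their limits belong to $\cU$ and minimize the limit functional.
Finally, $n_\rho=u_*$ outside the balls $B_1(x_j)$.
Poincar\'e's inequality in the annuli $B_1(x_j)\setminus B_\rho(x_j)$ gives $\int|n_\rho-u_*|^2\lesssim\rho N=o(L^3)$.
So $n_\rho(L\,\cdot)$ has the same limits as $u_*(L\,\cdot)$.
\end{proof}

\section{The Coulomb correction}\label{s:coulomb}

In this section we deduce Theorem~\ref{t:coulomb} from Proposition~\ref{p:red}.
We must change the kernel $\sigma$ into $\varphi$, and replace $\cS^*$ by $\cS$.
Each of these operations is the object of a lemma.

\begin{lem}\label{l:change}
There exist absolute constants $\gamma_1\in(0,1)$ and $\kappa\geq6$ such that, for all kernels $\varphi,\varphi'$ of range $\ell$, all $s\in\cS^*$ and all $\Lambda\geq1$,
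\begin{align*}
\min_{\cU}H_{\varphi'}^\Lambda(\cdot,s)\leq\min_{\cU}H_\varphi^{2\Lambda}(\cdot,s)+C\ell^\kappa\rho^{1+\gamma_1}N\,.
\end{align*}
\end{lem}

\begin{lem}\label{l:round}
Let $t\geq1$, and let $\varphi'$ be the uniform probability density on $B_t$.
For each $\Lambda\geq1$ there is $\Lambda'\geq\Lambda$, depending only on $\Lambda$ and $M$, with the following property.
For all $u\in\cU$ and $s\in\cS^*$ there exists $s'\in\cS$ such that
\begin{align*}
H_{\varphi'}^\Lambda(u,s')\leq H_{\varphi'}^{\Lambda'}(u,s)+C\Big(\frac\rho t+\rho^2t^6\Big)N\,.
\end{align*}
\end{lem}

We first check that these two lemmas imply the theorem.

\begin{proof}[Proof of Theorem~\ref{t:coulomb}]
Let $\gamma=\min(\gamma_1/(\kappa+1),\,p/2-1)$ and $t=\rho^{-\gamma}$, and take $\varphi'$ as in Lemma~\ref{l:round}.
The kernels $\sigma$, $\varphi$ and $\varphi'$ all have range $\ell t$.
The errors in Proposition~\ref{p:red} and in the two lemmas are then at most $C\ell^\kappa\rho^{1+\gamma}N$.
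Writing $\preceq$ for an inequality up to such an error, we have
\begin{align*}
\min E_\rho&\preceq\inf_{\cU\times\cS}G^{\Lambda/2}
\preceq\inf_{\cU\times\cS}H_\varphi^\Lambda
\preceq\inf_{\cU\times\cS}H_{\varphi'}^{2\Lambda}\\
&\preceq\inf_{\cU\times\cS^*}H_{\varphi'}^{\Lambda'}
\preceq\inf_{\cU\times\cS^*}G^{2\Lambda'}
\preceq\min E_\rho\,,
\end{align*}
where $\Lambda'$ is associated with $2\Lambda$ by Lemma~\ref{l:round}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:change}]
We write $\lesssim_\ell$ for an inequality up to a constant times an absolute power of $\ell$.
Both minima are $\mathcal O(N+\rho\ell^3N)$, so we may assume that $\rho\ell^3$ is small.

By Newton's theorem, $k=(\varphi'-\varphi)*\g$ is supported in $\overline B_\ell$. It satisfies $-\Delta k=4\pi(\varphi'-\varphi)$.
Let $u$ minimize $H_\varphi^{2\Lambda}(\cdot,s)$, and set
\begin{align*}
\psi=\rho\sum_jv_j\,k(\cdot-x_j)\,,\qquad u'=\Pi(u+\psi)\,.
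\end{align*}
By \eqref{eq:kernel}, and since $v_j\perp a_j$,
\begin{align}\label{eq:psi}
|\psi|+|\nabla\psi|\lesssim\rho\ell^3\,,\qquad
|\langle u,\psi\rangle|\lesssim\rho\sum_j|u-a_j|\,\mathbf 1_{B_\ell(x_j)}\,.
\end{align}
Put $z_j=\varphi*u(x_j)$, $z_j'=\varphi'*u'(x_j)$ and $Y=\sum_j|z_j-a_j|^2$.
Poincar\'e's inequality, \eqref{eq:kernel} and \eqref{eq:Lp} give
\begin{align}\label{eq:local}
\sum_j\|u-a_j\|_{H^1(B_{3\ell}(x_j))}\lesssim_\ell\rho^{1/2}N+(NY)^{1/2}\,.
\end{align}

\medskip
\noindent\textit{Step~1. An exact identity for $u+\psi$.}
\medskip

Integrating by parts, we find
\begin{align*}
\frac1\rho D(u+\psi)&=\frac1\rho D(u)+8\pi\sum_j\langle v_j,(\varphi'-\varphi)*u(x_j)\rangle\\
&\quad+4\pi\rho\sum_{i,j}\langle v_i,v_j\rangle\,(\varphi'-\varphi)*k(x_i-x_j)\,.
\end{align*}
We also have $(\varphi+\varphi')*k=K_\varphi-K_{\varphi'}$. Expanding $\varphi'*\psi(x_j)$, we deduce
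\begin{align}\label{eq:identity}
H_{\varphi'}^0(u+\psi,s)=H_\varphi^0(u,s)\,,
\end{align}
where formula \eqref{eq:H} is applied to the $\R^3$-valued map $u+\psi$.

\medskip
\noindent\textit{Step~2. The projection error.}
\medskip

By \eqref{eq:proj}, \eqref{eq:proj2}, \eqref{eq:kernel} and \eqref{eq:psi},
\begin{align*}
H_{\varphi'}^0(u',s)-H_{\varphi'}^0(u+\psi,s)
&\lesssim_\ell\sum_j\int_{B_\ell(x_j)}|\nabla u|^2|u-a_j|\,dx\\
&\quad+\rho\sum_j\|u-a_j\|_{H^1(B_{3\ell}(x_j))}+\rho^2N\,.
\end{align*}
Distinguishing whether or not $|\nabla u|\geq\rho^{2/5}$, we have
\begin{align*}
|\nabla u|^2|u-a_j|\leq2\rho^{-\frac25(p-2)}|\nabla u|^p+\rho^{4/5}|u-a_j|\,.
\end{align*}
Let $\gamma_1=(p-2)/10$. Then \eqref{eq:Lp}, \eqref{eq:local} and \eqref{eq:identity} give
\begin{align}\label{eq:step2}
H_{\varphi'}^0(u',s)-H_\varphi^0(u,s)\lesssim_\ell\rho^{1+\gamma_1}N+\rho^{4/5}(NY)^{1/2}\,.
\end{align}

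\medskip
\noindent\textit{Step~3. The penalty terms.}
\medskip

We have $4\pi(\varphi'-\varphi)*u(x_j)=\int\nabla k(\cdot-x_j)\cdot\nabla u$.
So \eqref{eq:EL} and \eqref{eq:psi} imply
\begin{align*}
|z_j'-z_j|\lesssim_\ell\min\big(1,\rho+D(u;B_\ell(x_j))\big)\,.
\end{align*}
Since $\min(1,t)^2\leq t^{p/2}$, estimate \eqref{eq:Lp} gives $\sum_j|z_j'-z_j|^2\lesssim_\ell\rho^{p/2}N$. Moreover
\begin{align*}
\Lambda\sum_j|z_j'-a_j|^2\leq\frac32\Lambda Y+3\Lambda\sum_j|z_j'-z_j|^2\,.
\end{align*}
We add this to \eqref{eq:step2}.
By Young's inequality, the last term of \eqref{eq:step2} contributes at most $\frac12\Lambda Y$ plus an error $\lesssim_\ell\rho^{8/5}N$.
Hence $H_{\varphi'}^\Lambda(u',s)-H_\varphi^{2\Lambda}(u,s)\lesssim_\ell\rho^{1+\gamma_1}N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:round}]
Since $|K_{\varphi'}(0)|\lesssim1/t$, the terms $i=j$ of the double sum in \eqref{eq:H} amount to $\mathcal O(\rho N/t)$ for any states. We discard them.
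We then change the states one at a time.

When we reach the index $j$, let $z=\varphi'*u(x_j)$ and
\begin{align*}
y=z+\rho\sum_{i\neq j}K_{\varphi'}(x_i-x_j)\,v_i=z+\mathcal O(\rho t^3)\,,
\end{align*}
computed with the current values of the $v_i$. The terms which depend on $s_j=(a,v)$ are
\begin{align*}
\mu_j(a)-8\pi\langle v,y\rangle+\Lambda|z-a|^2\,.
\end{align*}
Write $y=|y|a'$ with $a'\in\Sp$, and choose any state $s_j'=(a',v')\in\cS_j$. Then $\langle v',y\rangle=0$.
Since $a'$ is a closest point to $y$ on $\Sp$, we have $\big|1-|y|\big|\leq|y-a|$ and $|a'-a|\leq2|y-a|$. In particular
\begin{align*}
\langle v,a'-y\rangle=(1-|y|)\langle v,a'-a\rangle=\mathcal O(|y-a|^2)\,.
\end{align*}
By \eqref{eq:parab} we get $\mu_j(a')\leq\mu_j(a)-8\pi\langle v,y\rangle+C|y-a|^2$.
So replacing $s_j$ by $s_j'$ increases the energy by at most $C(|z-a|^2+\rho^2t^6)$.
Summing over $j$ proves the lemma with $\Lambda'=\Lambda+C$.
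\end{proof}

\section{Infinite suspensions}\label{s:bulk}

In this section we prove Theorem~\ref{t:bulk}.
We collect preliminary facts in \S~\ref{ss:prelim}, and prove matching bounds in \S~\ref{ss:up} and \S~\ref{ss:low}.
Constants may now depend on $h$ and on the law of the process, and further dependences are shown by subscripts.
Sums over $j$ run over the centers in $B_L$, and $\alpha_j$ is the species of $x_j$.

\subsection{Torques and electric fields}\label{ss:prelim}

Let $a\in\cM$, and choose any $(a,v_\alpha)\in\cS_\alpha^*$ for each species. By \eqref{eq:parab},
\begin{align*}
0\leq V(c)-V(a)\leq\Big\langle\nabla h(a)-8\pi\sum_\alpha\theta_\alpha v_\alpha,\,c\Big\rangle+C|c-a|^2\qquad\text{for all }c\in\Sp\,.
\end{align*}
This forces
\begin{align}\label{eq:neutral}
8\pi\sum_\alpha\theta_\alpha v_\alpha=\nabla h(a)\,.
\end{align}
The $v_\alpha$ were chosen independently of each other, so each of them is unique.
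This proves the first assertion of Theorem~\ref{t:bulk}.
Since $\cS_\alpha^*$ is compact, we also obtain
\begin{align}\label{eq:closed}
(b_k,v_k)\in\cS_\alpha^*\,,\quad b_k\to a\in\cM\qquad\Longrightarrow\qquad v_k\to v_\alpha(a)\,.
\end{align}
In particular $v(\cdot)$ is continuous on $\cM$.

Next we check that the limit \eqref{eq:W} exists.
For $r,r'\leq1$, the function $f=(\sigma_r*\sigma_r-\sigma_{r'}*\sigma_{r'})*\g$ is continuous and vanishes for $|x|\geq2$.
It satisfies $f(0)=1/r-1/r'$ and $\int f=\frac{4\pi}3(r'^2-r^2)$.
Now $\int\hat f\,dS_v$ is the integral of $f$ against the covariance measure of the charges.
Distinct centers are at distance at least $2$, so
\begin{align*}
\int\hat f\,dS_v=f(0)\sum_\alpha\theta_\alpha|v_\alpha|^2-\Big|\sum_\alpha\theta_\alpha v_\alpha\Big|^2\int f\,dx\,.
\end{align*}
Hence the limit exists, and
\begin{align}\label{eq:Wr}
\W_r(v)=\W(v)+\frac{4\pi}3r^2\Big|\sum_\alpha\theta_\alpha v_\alpha\Big|^2\,.
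\end{align}
We write $\W_*=\max_{a\in\cM}\W(v(a))$.

Fix $r\in(0,1]$ and $\ell\geq1$, and let $\varphi$ be the uniform probability density on $B_\ell$.
By \eqref{eq:finite}, translation boundedness and dominated convergence,
\begin{align*}
\tau_\ell^2:=\sum_\alpha\int\frac{\hat\varphi^2}{|\xi|^2}\,dS_{\alpha\alpha}\longrightarrow0\qquad\text{as }\ell\to\infty\,.
\end{align*}
The function $k=(\sigma_r-\varphi)*\g$ is Lipschitz and supported in $\overline B_\ell$. Define
\begin{align*}
\Xi_v=\sum_\alpha v_\alpha(X_\alpha-\theta_\alpha)\,,\qquad\psi_v=k*\Xi_v\,.
\end{align*}
For bounded $v$, the field $\psi_v$ is stationary and $\|\psi_v\|_{W^{1,\infty}}\leq C_{r,\ell}$.
It solves $-\Delta\psi_v=4\pi(\sigma_r-\varphi)*\Xi_v$.
Since $\hat k=4\pi(\hat\sigma_r-\hat\varphi)/|\xi|^2$, the Cauchy-Schwarz inequality gives
\begin{align}
\Ex|\nabla\psi_v|^2&=4\pi\W_r(v)+\frac{4\pi}r\sum_\alpha\theta_\alpha|v_\alpha|^2+\mathcal O_r(\tau_\ell)\,,\label{eq:field}\\
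\Ex\langle\psi_v,\varphi*\Xi_v\rangle&=\mathcal O_r(\tau_\ell)\,.\label{eq:cross}
\end{align}
We also have $X_\alpha(B_L)=\int_{B_L}\varphi*X_\alpha+\mathcal O_\ell(L^2)$, and the Fourier transform of $\mathbf 1_{B_L}$ is bounded by $CL^2/|\xi|$.
So the last integral has variance at most $C\tau_\ell^2L^4$, and
\begin{align}\label{eq:count}
\Ex\big|X_\alpha(B_L)-\theta_\alpha|B_L|\big|\leq C_\ell L^2\,.
\end{align}

Lemma~\ref{l:exchange} does not take the field $h$ into account.
The next lemma shows that this is harmless when $r$ is small.

\begin{lem}\label{l:L1}
Let $2\rho\leq r\leq1$.
Let $n_1,n_2\in H^1(B_r\setminus\overline B_\rho;\Sp)$ have the same trace on $\partial B_r$ and satisfy $|\Delta n_i|\lesssim|\nabla n_i|^2+\rho$. Then
\begin{align*}
|B_\rho|+\int_{B_r\setminus B_\rho}|n_1-n_2|\,dx\lesssim r^2\big(\rho+D(n_1)+D(n_2)\big)\,.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:L1}]
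Let $f=\zeta(n_1-n_2)$, where $\zeta=0$ near $\overline B_\rho$ and $\zeta=1$ outside $B_{2\rho}$.
Then $f\in H^1_0(B_r)$.
Since $\int|\nabla\zeta|^2+|\Delta\zeta|\lesssim\rho$, we have $\|\Delta f\|_{L^1}\lesssim\rho+D(n_1)+D(n_2)$.
By duality and the maximum principle, $\|f\|_{L^1}\lesssim r^2\|\Delta f\|_{L^1}$.
Finally, $|B_{2\rho}|\lesssim r^2\rho$.
\end{proof}

In the rest of the proof we set
\begin{align*}
\Theta=\frac1\rho\Big(\frac{\min E_{\rho,L}}{|B_L|}-\min V\Big)+4\pi\W_*\,,
\end{align*}
and we show that $\Ex\,\Theta_+\to0$ and $\Ex\,\Theta_-\to0$.
Since $\rho L\to\infty$, both $L^2$ and $L/\rho$ are $o(\rho L^3)$.

\subsection{Upper bound}\label{ss:up}

Choose $a\in\cM$ such that $v=v(a)$ satisfies $\W(v)=\W_*$. Note that $\psi_v\perp a$.
Let $\zeta=1$ in $B_{L+1}$ and $\zeta=0$ outside $B_{L+2}$.
In $B_{L+2}$ we set $u=\Pi(a+\rho\zeta\psi_v)$.
Outside, we set $u=c((L+2)/|x|)$, where $c\colon[0,1]\to\Sp$ is a shortest geodesic from $n_\infty$ to $a$.
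This outer part has Dirichlet energy $\mathcal O(L)$.
We take the states $s_j=(a,v_{\alpha_j})$.

In $B_{L+1}$ we have $u=a+\rho\psi_v+\mathcal O_{r,\ell}(\rho^2)$.
We expand $h(u)$ and use \eqref{eq:neutral} to get
\begin{align*}
G_r^{\Lambda_0}(u,s)+\int_{B_L}h(u)\,dx
&\leq h(a)|B_L|+\sum_\alpha X_\alpha(B_L)\Big(\mu_\alpha(a)+\frac{4\pi\rho}r|v_\alpha|^2\Big)\\
&\quad+\rho\int\zeta\,\big(|\nabla\psi_v|^2-8\pi\langle\psi_v,\sigma_r*\Xi_v\rangle\big)\\
&\quad+C_{r,\ell}\big(\rho^2L^3+L^2+L/\rho\big)\,.
\end{align*}
By the equation for $\psi_v$, the integral in the second line is equal to
\begin{align*}
-\int_{B_L}\big(|\nabla\psi_v|^2+8\pi\langle\psi_v,\varphi*\Xi_v\rangle\big)\,dx+\mathcal O_{r,\ell}(L^2)\,.
\end{align*}

Let $n$ be the map given by Lemma~\ref{l:exchange}(i). We have $\cR_r(u)\leq C_{r,\ell}\,\rho^{7/6}L^3$.
Inside each ball $B_r(x_j)$, the function $\Delta\psi_v=4\pi\sum_\alpha v_\alpha\,\varphi*X_\alpha$ is bounded independently of $r$ and $\ell$.
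Hence $|\Delta u|\lesssim\rho$ and $|\nabla u|^2\leq\rho$ there, once $\rho$ is small.
By Lemma~\ref{l:L1}, the integrals of $h(n)$ and $h(u)$ differ by at most $Cr^2\rho L^3$.

We now apply the mean ergodic theorem, together with \eqref{eq:Wr}--\eqref{eq:count}. This gives
\begin{align*}
\limsup\Ex\,\Theta_+\leq C_r\tau_\ell+Cr^2\,.
\end{align*}
Letting $\ell\to\infty$ and then $r\to0$, we obtain $\Ex\,\Theta_+\to0$.

\subsection{A matching lower bound}\label{ss:low}

Let $n$ minimize $E_{\rho,L}$. Then $E_\rho(n)\lesssim L^3$, and $|\Delta n|\leq|\nabla n|^2+C\rho$ in $\Omega_\rho$.
Let $(u,s)$ be given by Lemma~\ref{l:exchange}(ii), and take $\Lambda=2\Lambda_0+1$.
We have $D(n)+D(u)\lesssim\rho L^3$.
Since $\e$ is Lipschitz, $\cR_r(u)\leq C_r(\rho^{7/6}L^3+D(u))$. With Lemma~\ref{l:L1}, we get
\begin{align}\label{eq:low0}
\min E_{\rho,L}\geq G_r^\Lambda(u,s)+\int_{B_L}h(u)\,dx-Cr^2\rho L^3-C_r\big(\rho^{7/6}L^3+D(u)\big)\,.
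\end{align}
We fix $\eta\in(0,1/2)$, and set
\begin{align*}
z_j=\sigma_r*u(x_j)\,,\qquad Y=\sum_j|z_j-a_j|^2\,,\qquad\Psi=\sum_jv_j\,k(\cdot-x_j)\,.
\end{align*}

\medskip
\noindent\textit{Step~1. Short wavelengths.}
\medskip

Integrate \eqref{eq:parab}, with $c=u(x)$, against $\varphi(x-x_j)$.
By the Poincar\'e and trace inequalities,
\begin{align*}
\varphi*(\mu_j\circ u)(x_j)&\leq\mu_j(a_j)-8\pi\langle v_j,\varphi*u(x_j)\rangle\\
&\quad+2\Lambda_0|z_j-a_j|^2+C_{r,\ell}D(u;B_\ell(x_j))\,.
\end{align*}
Moreover
\begin{align*}
8\pi\sum_j\langle v_j,z_j-\varphi*u(x_j)\rangle=2\int\langle\nabla\Psi,\nabla u\rangle\,dx
\leq\frac{1-\eta}\rho D(u)+\frac\rho{1-\eta}D(\Psi)\,.
\end{align*}
Therefore
\begin{align}
G_r^\Lambda(u,s)&\geq\Big(\frac\eta\rho-C_{r,\ell}\Big)D(u)+Y+\sum_j\varphi*(\mu_j\circ u)(x_j)-\rho\,\mathcal C\,,\label{eq:low1}\\
\text{where }\ \mathcal C&=\frac{D(\Psi)}{1-\eta}-\frac{4\pi}r\sum_j|v_j|^2\,.\nonumber
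\end{align}

\medskip
\noindent\textit{Step~2. Long wavelengths.}
\medskip

Let $f_\alpha=\varphi*X_\alpha-\theta_\alpha$, and let now $\zeta=1$ in $B_{L-1}$ and $\zeta=0$ outside $B_L$. Then
\begin{align*}
&\sum_j\varphi*(\mu_j\circ u)(x_j)+\int_{B_L}h(u)\,dx\\
&\qquad=\int_{B_L}V(u)\,dx+\sum_\alpha\int\zeta f_\alpha\,\mu_\alpha(u)\,dx+\mathcal O_\ell(L^2)\,.
\end{align*}
The stationary field $\Phi_\alpha=(-\Delta+L^{-2})^{-1}f_\alpha$ satisfies
\begin{align*}
\Ex\big(|\nabla\Phi_\alpha|^2+L^{-2}\Phi_\alpha^2\big)=\int\frac{\hat\varphi^2}{|\xi|^2+L^{-2}}\,dS_{\alpha\alpha}\leq\tau_\ell^2\,.
\end{align*}
Since $\mu_\alpha$ is bounded and Lipschitz, an integration by parts gives
\begin{align*}
\Big|\int\zeta f_\alpha\,\mu_\alpha(u)\,dx\Big|\lesssim\int_{B_L}\big(|\nabla\Phi_\alpha||\nabla u|+|\nabla\Phi_\alpha||\nabla\zeta|+L^{-2}|\Phi_\alpha|\big)\,dx\,.
\end{align*}
By Young's inequality, the sum of these terms is at most $\frac\eta{2\rho}D(u)+Z$, where the random variable $Z\geq0$ does not depend on $u$ and
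\begin{align}\label{eq:Z}
\Ex Z\leq C\eta^{-1}\tau_\ell^2\rho L^3+CL^2\,.
\end{align}
Combining this with \eqref{eq:low0} and \eqref{eq:low1}, we find for small $\rho$ that
\begin{align}
\min E_{\rho,L}&\geq|B_L|\min V+\mathcal X-\rho\,\mathcal C-Z\nonumber\\
&\quad-Cr^2\rho L^3-C_{r,\ell}\big(\rho^{7/6}L^3+L^2\big)\,,\label{eq:low2}\\
\text{where }\ \mathcal X&=D(u)+Y+\int_{B_L}(V(u)-\min V)\,dx\,.\nonumber
\end{align}

\medskip
\noindent\textit{Step~3. Identifying the charges.}
\medskip

Tile $\R^3$ by cubes $\square$ of side $t\geq\ell$, and let $\square'$ be the concentric cube of side $5t$.
We consider only the cubes which meet $B_{L+\ell}$.
For a threshold $\tau_0>0$, we call $\square$ \emph{good} if $\square'\subset B_L$ and
\begin{align*}
D(u;\square')+\sum_{\operatorname{dist}(x_j,\square)\leq\ell}|z_j-a_j|^2+\int_\square(V(u)-\min V)\,dx<\tau_0\,.
\end{align*}
We claim that, if $\tau_0=\tau_0(r,\ell,t)$ is small enough, then for each good cube there is $a_\square\in\cM$ with
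\begin{align}\label{eq:good}
|v_j-v_{\alpha_j}(a_\square)|\leq\frac1t\qquad\text{whenever }\operatorname{dist}(x_j,\square)\leq\ell\,.
\end{align}
Otherwise there would be a sequence of counterexamples with $\tau_0\to0$.
After translation and extraction, $u$ would converge in $H^1(\square')$ to a constant $a\in\cM$.
The relevant $z_j$ and $a_j$ would then tend to $a$, contradicting \eqref{eq:closed}.

Consider the quadratic forms
\begin{align*}
\cQ_\square(v)=\frac1{t^3}\Big(\frac{D(\psi_v;\square)}{1-\eta}-\frac{4\pi}r\sum_\alpha X_\alpha(\square)|v_\alpha|^2\Big)\,,\qquad\cQ=\Ex\,\cQ_\square\,,
\end{align*}
and let $d_\square=\max_{a\in\cM}|(\cQ_\square-\cQ)(v(a))|$.
These forms have finitely many coefficients.
So the mean ergodic theorem gives $\Ex\,d_\square\to0$ as $t\to\infty$.

By \eqref{eq:good}, we have $|\nabla\Psi-\nabla\psi_{v(a_\square)}|\leq C_{r,\ell}/t$ in a good cube.
The contribution of that cube to $\mathcal C$ is therefore at most
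\begin{align*}
t^3\Big(\max_{a\in\cM}\cQ(v(a))+d_\square+\frac{C_{r,\ell}}t\Big)\,.
\end{align*}
There are at most $C_{r,\ell,t}(\mathcal X+L^2)$ other cubes, and each contributes at most $C_{r,\ell}\,t^3$. Thus
\begin{align}\label{eq:C}
\mathcal C\leq|B_L|\max_{a\in\cM}\cQ(v(a))+t^3\sum_\square d_\square+C_{r,\ell}\frac{L^3}t+C_{r,\ell,t}(\mathcal X+L^2)\,.
\end{align}

\medskip
\noindent\textit{Step~4. Conclusion.}
\medskip

By \eqref{eq:Wr} and \eqref{eq:field},
\begin{align*}
\max_{a\in\cM}\cQ(v(a))\leq4\pi\W_*+Cr^2+C_r(\eta+\tau_\ell)\,.
\end{align*}
We insert \eqref{eq:C} into \eqref{eq:low2}.
For small $\rho$, the term $\rho\,C_{r,\ell,t}\mathcal X$ is absorbed by $\mathcal X$. With \eqref{eq:Z}, we obtain
\begin{align*}
\limsup\Ex\,\Theta_-\leq C\,\Ex\,d_\square+\frac{C_{r,\ell}}t+C\frac{\tau_\ell^2}\eta+C_r(\eta+\tau_\ell)+Cr^2\,.
\end{align*}
We let $t\to\infty$, then $\ell\to\infty$, then $\eta\to0$, and finally $r\to0$.
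This gives $\Ex\,\Theta_-\to0$, and completes the proof of Theorem~\ref{t:bulk}.\qed

\begin{appendices}

\section{Harmonic maps in long annuli}\label{a:neck}

We prove here Lemma~\ref{l:neck}.
It is a counterpart, for arbitrary boundary values, of the far-field expansions in \cite{ABLV23} and \cite[\S~4.4]{BLSV}.

\begin{proof}[Proof of Lemma~\ref{l:neck}]
We first prove that the energy is small at all intermediate scales, and then improve this using the equation.

\medskip
\noindent\textit{Step~1. Almost monotonicity.}
\medskip

Let $e(r)=\widehat E(m;B_r)$.
For almost every $r\in(2,\lambda)$, the map $m(rx/|x|)$ has Dirichlet energy at most $(t'-t)e'(r)$ in any annulus $B_{t'}\setminus B_t$.
We insert the particle into this map by \eqref{eq:crude}. The minimality of $m$ gives
\begin{align*}
e(r)\leq C_0+(r+C_0)e'(r)\,.
\end{align*}
So $(e(r)-C_0)/(r+C_0)$ is nondecreasing, which proves \eqref{eq:mono}.

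Put $\tau=\delta_0+R_0^{-1/2}$. We require $\delta_0^{-2}\geq16R_0$, so that $\lambda\geq16R_0$.
If $\tau$ is small, \eqref{eq:SU} applies in $B_{|x|/2}(x)$ and gives
\begin{align}\label{eq:first}
|x||\nabla m(x)|\lesssim\delta+|x|^{-1/2}\leq\tau\qquad\text{for }R_0\leq|x|\leq\lambda/2\,.
\end{align}
If $|x|=(1-t)\lambda$ with $C\delta^2\leq t\leq3/4$, then \eqref{eq:SU} applies in $B_{t\lambda/4}(x)$ and gives $|\nabla m(x)|\lesssim\delta t^{-3/2}/\lambda$.
Integrating along rays proves \eqref{eq:layer} for these $t$.
For $t\leq C\delta^2$, that estimate is trivial.

\medskip
\noindent\textit{Step~2. A gradient bound.}
\medskip

Let $\cA=\{2R_0\leq|x|\leq\lambda/4\}$.
In each of the annuli $B_{2R_0}\setminus B_{R_0}$ and $B_{\lambda/2}\setminus B_{\lambda/4}$, we interpolate between $m$ and its mean with a cut-off function.
This produces a smooth map $\tilde m\colon\R^3\to\R^3$ which is equal to $m$ in $\cA$, constant in $B_{R_0}$, and constant outside $B_{\lambda/2}$.
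Let $f=-\Delta\tilde m$, so that $4\pi\nabla\tilde m=\nabla\g*f$.
By \eqref{eq:first}, and since $\lambda^{-1/2}\leq\delta$,
\begin{align}\label{eq:f}
|f|\lesssim\frac\tau{R_0^2}\mathbf 1_{B_{2R_0}}+\frac\delta{\lambda^2}\mathbf 1_{B_\lambda}+|\nabla m|^2\mathbf 1_{\cA}\,.
\end{align}
For $x\in\cA$ we deduce, with a constant independent of $R_0$ and $\delta_0$,
\begin{align}\label{eq:integral}
|\nabla m(x)|\lesssim\frac{\tau R_0}{|x|^2}+\frac\delta\lambda+\int_{\cA}\frac{|\nabla m(y)|^2}{|x-y|^2}\,dy\,.
\end{align}
Introduce the weight
\begin{align*}
\varpi(x)=R_0^{3/4}|x|^{-7/4}+\delta\lambda^{-3/4}|x|^{-1/4}\,,\qquad\text{and let}\quad S=\sup_{\cA}\frac{|\nabla m|}\varpi<\infty\,.
\end{align*}
By \eqref{eq:first} we have $|\nabla m(y)|^2\lesssim\tau S\varpi(y)/|y|$.
For $1<t<3$, scaling gives $\int_{\R^3}|y|^{-t}|x-y|^{-2}dy=C_t|x|^{1-t}$.
So \eqref{eq:integral} implies $S\lesssim1+\tau S$.
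We now fix $R_0$ and $\delta_0$ with $\tau$ so small that $S\lesssim1$.

Then $|\nabla m(y)|^2\lesssim|y|^{-7/2}+\delta^2\lambda^{-3/2}|y|^{-1/2}$ in $\cA$. Inserting this into \eqref{eq:integral} gives
\begin{align*}
|\nabla m|\lesssim\frac1{|x|^2}+\frac\delta\lambda\qquad\text{in }\cA\,.
\end{align*}

\medskip
\noindent\textit{Step~3. The monopole.}
\medskip

By \eqref{eq:f} and the last bound, we can write $f=f_1+f_2$ with $|f_1|\lesssim(1+|y|)^{-4}$ and $|f_2|\lesssim\delta\lambda^{-2}\mathbf 1_{B_\lambda}$.
Then $|\nabla\g*f_2|\lesssim\delta/\lambda$.
Set $v=\frac1{4\pi}\int f_1$. For $x\in\cA$,
\begin{align*}
\big|\nabla\g*f_1-4\pi v\nabla\g\big|(x)
&\lesssim\int_{|y|<|x|/2}\frac{|y||f_1(y)|}{|x|^3}\,dy\\
&\quad+\int_{|y|>|x|/2}|f_1(y)|\Big(\frac1{|x|^2}+\frac1{|x-y|^2}\Big)dy
\lesssim\frac{\ln|x|}{|x|^3}\,.
\end{align*}
This proves \eqref{eq:neck}.
\end{proof}

\section{Higher integrability}\label{a:gehring}

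We prove here Lemma~\ref{l:gehring}, following the method of \cite{HKL88}.
We use Gehring's lemma in the following form, see \cite[Chapter~6]{Giu03}.
Let $F\in L^2_\loc(\R^3)$ and $f\in L^\infty(\R^3)$ be nonnegative, and assume that for all balls $B$,
\begin{align}\label{eq:reverse}
\fint_BF^2\leq C_1\Big(\fint_{2B}F^{6/5}\Big)^{5/3}+\fint_{2B}f^2\,.
\end{align}
Then there exist $p\in(2,7/3]$ and $C_2$, depending only on $C_1$, such that for all balls $B$,
\begin{align}\label{eq:gehring}
\fint_BF^p\leq C_2\Big(\fint_{2B}F^2\Big)^{p/2}+C_2\fint_{2B}f^p\,.
\end{align}

\begin{proof}[Proof of Lemma~\ref{l:gehring}]
The function $t\mapsto t/\rho-C_*\e(\rho+t)$ has slope at least $3/(4\rho)$.
So the functional is coercive and weakly lower semicontinuous, and it has a minimizer $u$.
Comparison with $n_\infty$ gives $D(u)\lesssim\rho N$.
If $C_*=0$, the variations $\Pi(u+tf)$ give \eqref{eq:EL}.

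Let $B$ be a ball, and let $w$ be $\Sp$-valued and equal to $u$ outside $B$.
We have $\cR(u)-\cR(w)\leq\frac76D(u;B)$. By minimality,
\begin{align*}
\frac34D(u;B)\leq D(w;B)+C\rho\sum_j|\varphi*(u-w)(x_j)|\,.
\end{align*}
The $j$-th term vanishes unless $B$ meets $\overline B_\ell(x_j)$.
Since $4\pi\varphi=-\Delta(\varphi*\g)$, estimate \eqref{eq:kernel} shows that this term is at most $C\min(1,\int_B|\nabla(u-w)|)$.

Let $U=\bigcup_jB_{\ell+3}(x_j)$.
If $B$ has radius at least $1$, there are at most $C\ell^3|B\cap U|$ nonzero terms.
If its radius is less than $1$, there are at most $C\ell^3$ of them, and there are none unless $B\subset U$.
In this second case we use the gradient bound on each term and Young's inequality.
In both cases we obtain
\begin{align*}
D(u;B)\leq3D(w;B)+\int_Bf^2\,dx\,,\qquad f^2=C\ell^6\rho\,\mathbf 1_U\,.
\end{align*}

Consider concentric balls $B_t\subset B_{t'}$, a constant $c\in\R^3$, and a cut-off function $\zeta$ equal to $0$ in $B_t$ and to $1$ outside $B_{t'}$.
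We take $B=B_{t'}$, and let $w$ be obtained from $c+\zeta(u-c)$ by the extension lemma.
With an absolute constant $C'$,
\begin{align*}
D(u;B_t)\leq C'D(u;B_{t'}\setminus B_t)+\frac{C'}{(t'-t)^2}\int_{B_{t'}}|u-c|^2\,dx+\int_{B_{t'}}f^2\,dx\,.
\end{align*}
Hole filling and the iteration lemma \cite[Lemma~6.1]{Giu03} remove the first term on the right.
The Sobolev-Poincar\'e inequality then gives \eqref{eq:reverse} for $F=|\nabla u|$, with an absolute $C_1$, after multiplying $f$ by a constant.
We multiply \eqref{eq:gehring} by $|B|$ and let $B$ increase to $\R^3$.
Since $F\in L^2(\R^3)$, the first term on the right tends to zero, and
\begin{align*}
\int_{\R^3}|\nabla u|^p\,dx\lesssim(\ell^6\rho)^{p/2}|U|\lesssim\ell^{10}\rho^{p/2}N\,.
\end{align*}
This is the second estimate in \eqref{eq:Lp}.
\end{proof}

\end{appendices}

\end{document}
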